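\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\swapnumbers
\numberwithin{equation}{section}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\calT{{\mathcal T}}
\def\inv{^{-1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Exact Hamiltonian actions of arbitrary Lie groups]
{Exact Hamiltonian actions of arbitrary Lie groups with proper momentum maps are standard}
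\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the Hamiltonian actions of an arbitrary Lie group that have a
proper momentum map and preserve a primitive of the symplectic form.
Neither the group is assumed compact nor the action proper.
Each such action is induced from a symplectic representation of a closed
subgroup, and it is linear if the manifold is contractible.
For compact groups this is a theorem of Karshon and Ziltener.
We derive it from a normal form, involving no group, for Liouville forms that
admit a proper smooth map that is homogeneous of degree one.
\end{abstract}

\maketitle

\section{The main result}
\label{sec:result}

Let $G$ be a Lie group, not necessarily compact or connected, with Lie algebra
$\g$. We use the terminology of \cite{KZ}. Thus, given a symplectic $G$ action
on $(M,\omega)$, a \textbf{momentum map} is an equivariant map
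$\mu\colon M\to\g^*$ whose components satisfy $d\mu^\xi=-\iota(\xi_M)\omega$.
We then call $(M,\omega,\mu)$ a \textbf{Hamiltonian $G$ manifold}.
\textbf{Isomorphisms} are required to respect the action, the two-form, and the
momentum map. Manifolds are non-empty and second countable, and maps are smooth.

\begin{Definition}\label{def:model}
Let $H$ be a closed subgroup of $G$, and let $V$ be a symplectic representation
of $H$, with quadratic momentum map $\mu_V\colon V\to\h^*$. The
\textbf{centred Hamiltonian $G$ model} of $(H,V)$ is the symplectic quotient of
$T^*G\times V$ by $H$ at zero:
\[
 Y=\big\{(a,\varphi,v)\in G\times\g^*\times V \ \big|\ 
      \varphi|_\h=\mu_V(v)\big\}\big/H,
\]
where $b\in H$ acts by $(a,\varphi,v)\mapsto(ab\inv,\Ad^*(b)\varphi,bv)$.
The group $G$ acts by left multiplication on the first factor, with momentum
map $\mu_Y[a,\varphi,v]=\Ad^*(a)\varphi$.
\end{Definition}

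Karshon and Ziltener \cite[Theorem~1.5]{KZ} proved that if $G$ is
\emph{compact}, $M/G$ is connected, $\mu$ is proper, and $\omega$ is exact, then
$M$ is equivariantly symplectomorphic to such a model. For compact $G$, an
exact invariant form has an invariant primitive, by averaging. We show that
once exactness is phrased in this way, compactness can be dropped altogether.

\begin{Theorem}\label{main}
Let $G$ be any Lie group, and let $(M,\omega,\mu)$ be a Hamiltonian $G$ manifold
such that $M/G$ is connected, $\mu$ is proper, and $\omega$ has a $G$ invariant
primitive. Then $M$ is equivariantly symplectomorphic to the centred model of a
pair $(H,V)$ for which $\mu_V$ is proper and the connected components of $G/H$
are compact.
\end{Theorem}

Among the spaces covered are $T^*(G/P)$ for a parabolic subgroup $P$ of a
semisimple group, $T^*(G/\Gamma)$ for a cocompact lattice $\Gamma$, and the
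standard representation of $\operatorname{Sp}(2n,\R)$.
The invariant primitive cannot be dispensed with: for \emph{every} connected
non-compact $G$ the theorem becomes false if $\omega$ is only assumed exact
(Proposition~\ref{sharp}). The pair $(H,V)$ is unique up to conjugation
(Proposition~\ref{unique}), so Theorem~\ref{main} is a classification.
The following two consequences are proved in Section~\ref{sec:properties}.

\begin{Corollary}\label{cor:contractible}
In the situation of Theorem~\ref{main}, the action has at most one fixed point,
and the Gromov width of $M$ is infinite. If $M$ is contractible, then the action
is equivariantly symplectomorphic to a linear one.
\end{Corollary}

\begin{Corollary}\label{cor:R}
Let $f$ be a proper function on a connected symplectic manifold $(M,\omega)$,
and suppose that its Hamiltonian flow preserves a primitive of $\omega$. Then,
up to a symplectomorphism and an additive constant, either $M=\C^n$ and
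$f=\pm\sum a_j|z_j|^2$ with all $a_j>0$, or $M=T^*(\R/\Z)$ and $f$ is a non-zero
multiple of the fibre coordinate.
\end{Corollary}

For periodic flows this is in \cite{KZ}. Here no recurrence of the flow is
assumed.

\medskip

Properness of $\mu$ excludes models such as $T^*G$ for non-compact $G$.
To include them we weaken it to a condition that turns out to be necessary as
well as sufficient. Let $\lambda$ be a \textbf{Liouville form} on $M$, that is,
a one-form such that $\omega=d\lambda$ is symplectic. Its \textbf{Liouville
vector field} $Z$ is given by $\iota(Z)\omega=\lambda$. A map $f$ from $M$ to a
vector space is \textbf{homogeneous} if $Zf=f$.

\begin{Definition}\label{def:proper}
Let $\calT\subset\R^k$ be open and starshaped about the origin. For $K\subset M$,
let $\widehat K$ be the union of the maximal trajectories of $Z$ that meet $K$.
A homogeneous map $\mu\colon M\to\calT$ is \textbf{proper along trajectories} if
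$\widehat K\cap\mu\inv(B)$ has compact closure in $M$ for all compact sets
$K\subset M$ and $B\subset\calT$.
\end{Definition}

This holds whenever $\mu\colon M\to\calT$ is proper. The main case is
$\calT=\R^k$.

\begin{Theorem}\label{characterization}
Let $G$ be any Lie group, and let $\calT\subset\g^*$ be an invariant open set
that is starshaped about the origin. Let $(M,\omega,\mu)$ be a Hamiltonian $G$
manifold with $M/G$ connected and $\mu(M)\subset\calT$. The following are
equivalent.
\begin{itemize}
\item[(a)] $M$ is isomorphic to the subset $\mu_Y\inv(\calT)$ of the centred
model of a pair $(H,V)$ for which $\mu_V$ is proper.
\item[(b)] There is an invariant primitive $\lambda$ of $\omega$ such that
$\mu^\xi=\lambda(\xi_M)$ for all $\xi\in\g$, and such that
$\mu\colon M\to\calT$ is proper along trajectories.
\end{itemize}
When they hold, $\mu\colon M\to\calT$ is proper if and only if $G/H$ is compact.
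\end{Theorem}

Both theorems follow from one in which there is no group, and in which the
components of $\mu$ need not span a Lie algebra. For a symplectic vector bundle
$E\to S$, with fibres $(E_q,\omega_q)$, put
\begin{equation}\label{YE}
 Y(E):=\big\{\beta\in T_e^*E\ \big|\ q\in S,\ e\in E_q,\ 
    \beta|_{T_eE_q}=\tfrac12\omega_q(e,\cdot)\big\}\ \subset\ T^*E ,
\end{equation}
and let $\lambda_Y$ be the pullback to $Y(E)$ of the tautological one-form.
This is a Liouville form, and $S$ sits in $Y(E)$ as its zero set; see
Section~\ref{sec:models}. For example, $Y(S\times V)=T^*S\times V$.
We allow the components of $S$ to have different dimensions.

\begin{Theorem}\label{no group}
Let $\lambda$ be a Liouville form on $M$, let $\calT\subset\R^k$ be open and
starshaped about the origin, and let $\mu\colon M\to\calT$ be homogeneous and
proper along trajectories. Then the following hold.
\begin{itemize}
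\item[(i)] $S:=\mu\inv(0)$ is a non-empty isotropic submanifold. Its tangent
spaces are spanned by the Hamiltonian vector fields of the components of $\mu$.
\item[(ii)] Let $E=TS^\omega/TS$. There are maps $h_0\colon Y(E)\to\R$ and
$\mu_0\colon Y(E)\to\R^k$, homogeneous for $\lambda_Y$, with $\mu_0\inv(0)=S$,
and a diffeomorphism $\Psi\colon M\to\mu_0\inv(\calT)$ that is the identity on
$S$, such that
\[ \Psi^*(\lambda_Y+dh_0)=\lambda \qquad\text{and}\qquad \mu_0\circ\Psi=\mu . \]
\item[(iii)] If a diffeomorphism $F$ of $M$ preserves $\lambda$, then
$\Psi F\Psi\inv$ is the restriction of the cotangent lift of an automorphism of
the symplectic vector bundle $E$.
\end{itemize}
\end{Theorem}

\begin{Remark}
Smoothness of $\mu$ along its zero set is what makes the situation rigid.
The completion of any Liouville domain carries a continuous proper homogeneous
function that is smooth off the skeleton. On $\R^{2n}$, every smoothly bounded
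domain whose boundary is transverse to the radial vector field, and which
contains the origin, is a sublevel set of such a function of class $C^{1,1}$.
So Corollary~\ref{cor:R} fails in that class.
\end{Remark}

We outline the proof. The argument of \cite{KZ} rests on the local normal form
of Guillemin--Sternberg and Marle \cite{GS,Ma} and on Sjamaar's de Rham theory
for singular quotients \cite{Sj}. Neither is available to us, because an action
of a non-compact group with a compact orbit is never proper. Indeed, a smooth
action of $\operatorname{SL}(2,\R)$ need not be linearizable even near a fixed
point \cite{CG}. We use volume instead. If $\dim M=2n$, the Liouville flow shows
that $\{|\mu|<\eps\}$ locally has volume $O(\eps^n)$. On the other hand, every
point of $\mu\inv(0)$ forces a contribution of order at least $\eps^n$. Applying
this lower bound twice, in $M$ and in a subquotient of a tangent space, we find
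that $\mu\inv(0)$ is a submanifold along which $\mu$ is non-degenerate. Next we
show that, to leading order, the Liouville flow is a weighted dilation composed
with a flow in a compact group. This lets us conjugate the flow to its leading
part. Any symmetry of $\lambda$ then commutes with the dilations, so
equivariance comes for free and nothing has to be averaged.

\medskip

The closest earlier results are those of \cite{KZ}, where starshaped targets are
also treated, and of Ziltener \cite{Zi}, who proved the uniqueness of $(H,V)$
and so completed the classification for compact connected groups. The idea of
spreading a local model over all of $M$ by the Liouville flow comes from
\cite{KZ}. Nagano \cite{Na} characterized cotangent bundles in terms of a
Liouville form, under hypotheses on the zero set of the form. In
Theorem~\ref{no group} the structure of $S$ is a conclusion, and $\lambda$ may
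have no zeros. The spaces $Y(E)$ are the local models for isotropic embeddings
\cite{We}. Our use of weighted dilations follows Meinrenken \cite{Me}, who
linearizes weighted Euler-like vector fields; our $Z$ need not be Euler-like.
Obtaining a conjugacy as a limit of one flow composed with the inverse of
another is a classical device of Sternberg \cite{St} and Nelson \cite{Ne}.

\section{Homogeneous functions and the Liouville flow}
\label{sec:exact}

Our conventions are $\iota(X_f)\omega=-df$ and
$\{f,g\}=X_fg=\omega(X_f,X_g)$. For a Liouville form $\lambda$ we have
$\lambda(X_f)=Zf$, and so $\mathcal L_{X_f}\lambda=d(Zf-f)$. Hence the vector
fields that preserve $\lambda$ are exactly the Hamiltonian vector fields of the
homogeneous functions, and the function is recovered as $\lambda(X_f)$. These
vector fields commute with $Z$. It follows that \emph{the Poisson bracket of two
homogeneous functions is homogeneous}. It also follows that if $G$ preserves
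$\lambda$, then $\xi\mapsto\lambda(\xi_M)$ is a homogeneous momentum map.

For the rest of this section, $M$, $\lambda$, $\mu$, and $S$ are as in
Theorem~\ref{no group}, and $\dim M=2n$. We denote by $\phi_t$ the flow of $Z$
and by $\vol$ the symplectic volume. We scale the Euclidean norm on $\R^k$ so
that $\calT$ contains the closed unit ball. The next lemma is used throughout
Sections~\ref{sec:zero} and~\ref{sec:linearizing}.

\begin{Lemma}\label{flow}
Let $K\subset M$ be compact.
\begin{itemize}
\item[(i)] $\phi_t(x)$ is defined if and only if $e^t\mu(x)\in\calT$. In
particular it is defined for all $t\le0$.
\item[(ii)] $S$ is the set of points whose trajectories have compact closure.
There is a compact set $S_K\subset S$ each of whose neighbourhoods contains
$\phi_{-t}(K)$ for all large $t$. In particular $S\neq\emptyset$.
\item[(iii)] For each homogeneous function $g$ there is a constant $C$ such that
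$|g|\le C|\mu|$ on $K$.
\item[(iv)] There is a constant $C$ such that
$\vol(K\cap\{|\mu|<\eps\})\le C\eps^n$ for all $\eps>0$.
\end{itemize}
\end{Lemma}

\begin{proof}
We have $\mu\circ\phi_t=e^t\mu$. If $e^t\mu(x)\in\calT$, then the segment from
$\mu(x)$ to $e^t\mu(x)$ is a compact subset of $\calT$. So the trajectory of $x$
stays in a compact set between the times $0$ and $t$, and it exists up to time
$t$. This gives (i).

Let $B\subset\calT$ be the union of the closed unit ball and $[0,1]\cdot\mu(K)$.
Let $L$ be the closure of $\widehat K\cap\mu\inv(B)$; it is compact.

A trajectory with compact closure is complete, and $\mu$ is bounded on it, so it
lies in $S$. The converse is immediate from Definition~\ref{def:proper}. For
$t\ge0$ we have $\phi_{-t}(K)\subset L\cap\{|\mu|\le e^{-t}\max_K|\mu|\}$. These
compact sets decrease to $S_K:=L\cap S$. This gives (ii).

Let $x\in K$. If $\mu(x)=0$, then $g(\phi_tx)=e^tg(x)$ is bounded in $t$, so
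$g(x)=0$. Otherwise choose $t$ with $e^t|\mu(x)|=1$. Then $\phi_t(x)\in L$ and
$|g(x)|=|\mu(x)|\,|g(\phi_tx)|$. This gives (iii), with $C=\max_L|g|$.

Finally, if $\eps=e^{-t}$, then $\phi_t$ maps $K\cap\{|\mu|<\eps\}$ into $L$ and
multiplies volumes by $\eps^{-n}$. This gives (iv), with $C=\vol(L)$.
\end{proof}

\section{The models}
\label{sec:models}

Let $E\to S$ be a symplectic vector bundle, let $Y=Y(E)$ be as in \eqref{YE},
and let $\tau\colon Y\to E$ and $\pi\colon Y\to S$ be the projections. Choose
coordinates $q$ on an open subset of $S$, and a symplectic trivialization of $E$
over it, with fibre $(V,\omega_V)$. Let $\lambda_V$ be the one-form
$\frac12\omega_V(v,\cdot)$ on $V$. The points of $Y$ over this subset are the
covectors $p\,dq+\lambda_V$. This gives coordinates $(q,p,v)$ on $Y$, in which
\[
 \lambda_Y=p\,dq+\lambda_V,\qquad d\lambda_Y=dp\wedge dq+\omega_V,\qquad
 Z_Y=p\,\partial_p+\tfrac12 v\,\partial_v .
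\]
The flow of the Liouville vector field $Z_Y$ is $t\mapsto\delta_{e^{t/2}}$,
where the \textbf{dilations} are
\[ \delta_s(q,p,v)=(q,s^2p,sv),\qquad s\ge0 . \]
We identify $S$ with $\{p=v=0\}$, so that $\delta_0=\pi$. The submanifold $S$ is
isotropic, $TS^\omega$ is spanned by the $\partial_q$ and $\partial_v$
directions, and $\tau$ identifies $TS^\omega/TS$ with $E$.

An \textbf{automorphism} of $E$ is a diffeomorphism that maps fibres to fibres
by linear symplectic isomorphisms. Its cotangent lift preserves $Y$ and
$\lambda_Y$. In the following lemma, homogeneity refers to $\lambda_Y$.

\begin{Lemma}\label{model lemma}\ 
\begin{itemize}
\item[(i)] A homogeneous function on $Y$ has the local form
$f=p\cdot a(q)+b_q(v)$, where $b_q$ is a quadratic form. Its Hamiltonian vector
field is the lift of an infinitesimal automorphism of $E$, and it is complete if
its restriction to $S$ is complete.
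\item[(ii)] If $\nu\colon Y\to\R^k$ is homogeneous and $\nu\inv(0)=S$, then
$\nu$ is proper on $\pi\inv(S')$ for every compact $S'\subset S$.
\item[(iii)] Every diffeomorphism of $Y$ that preserves $\lambda_Y$ is the lift
of an automorphism of $E$.
\end{itemize}
\end{Lemma}

\begin{proof}
Differentiating $f(q,s^2p,sv)=s^2f(q,p,v)$ twice at $s=0$ gives the local form
in (i). The vector field $X_f$ projects to the infinitesimal automorphism
$\bar X=a(q)\partial_q+X_{b_q}$ of $E$. Since $f(\beta)=\beta(\bar X)$, it is
the cotangent lift of $\bar X$. As $\bar X$ is linear on fibres, its flow exists
as long as the flow on $S$ does.

For (ii), homogeneity gives $|\nu|\ge c\,(|p|+|v|^2)$, with $c>0$, over each
compact subset of a chart.

A diffeomorphism $F$ as in (iii) commutes with all the $\delta_s$. So it
permutes the fibres of $\pi$, and its $v$ component satisfies
$v'(q,s^2p,sv)=s\,v'(q,p,v)$. Thus $v'$ is linear in $v$ and independent of $p$.
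The same applies to $F\inv$, so $F$ covers a vector bundle isomorphism $\bar F$
of $E$. Because $\lambda_Y|_\beta=\tau^*\beta$ and $\tau$ is a submersion, the
equation $F^*\lambda_Y=\lambda_Y$ says that $\bar F^*(F(\beta))=\beta$ for all
$\beta\in Y$. So $F$ is the lift of $\bar F$. Restricting this equation to the
fibres of $E$ shows that $\bar F$ is fibrewise symplectic.
\end{proof}

We now relate these spaces to Definition~\ref{def:model}.

\begin{Lemma}\label{centred}
The centred model of $(H,V)$ is isomorphic to $Y(G\times_HV)$, with the lifted
$G$ action and the momentum map $\xi\mapsto\lambda_Y(\xi_Y)$. Its zero level set
equals $S=G/H$ if and only if $\mu_V$ is proper.
\end{Lemma}

\begin{proof}
Trivialize $T^*G$ by left translations. Pulling back under
$G\times V\to G\times_HV$, we identify $Y(G\times_HV)$ with the quotient by $H$
of the set of those covectors $(\varphi,\lambda_V|_v)$ at $(a,v)$ that
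annihilate the $H$ orbits. On the generator of $\xi\in\h$ such a covector takes
the value $-\varphi(\xi)+\frac12\omega_V(v,\xi v)=-\varphi(\xi)+\mu_V^\xi(v)$.
So we obtain the space of Definition~\ref{def:model}. The form $\lambda_Y$ pulls
back to the sum of the tautological form of $T^*G$ and $\lambda_V$, so the
symplectic forms and the momentum maps agree. Finally,
$\mu_Y\inv(0)=G\times_H\mu_V\inv(0)$, and a quadratic map is proper exactly when
it vanishes only at the origin.
\end{proof}

\section{The zero level set and a volume estimate}
\label{sec:zero}

In this section we prove Proposition~\ref{zero set}, which contains
Theorem~\ref{no group}(i). We start with a lower bound for volumes that will be
applied twice. Lebesgue measure is denoted by $\Leb$; on $\R^0$ it has total
mass one.

\begin{Lemma}\label{lower}
Let $(N,\omega)$ be a symplectic manifold of dimension $2n$, let
$f\colon N\to\R^k$, and let $x\in f\inv(0)$. Assume that near $x$ we have
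$|\{f_i,f_j\}|\le C|f|$ for all $i,j$. Let $D\subset T_xN$ be the span of the
vectors $X_{f_i}(x)$, and let $r=\dim D$. After a rotation of $\R^k$, write
$f=(f',f'')\in\R^r\times\R^{k-r}$ with $df''_x=0$.
\begin{itemize}
\item[(i)] We have $D\subset D^\omega=\ker df_x$. There are coordinates
$(q,p,v)\in\R^r\times\R^r\times\R^{2n-2r}$, centred at $x$, in which the
$\partial_q$ span $D$, the $\partial_q$ and $\partial_v$ together span
$D^\omega$, and, for some $C'\geq1$,
\[
 f'(0,p,v)=p,\qquad
 |f(0,p,v)|/C'\ \le\ |f(q,p,v)|\ \le\ C'\,|f(0,p,v)| .
\]
\item[(ii)] Let $\kappa(v)$ be the quadratic Taylor term of $f''(0,0,v)$. For
every neighbourhood $O$ of $x$ there is $c>0$ such that
\[
 \liminf_{\eps\to0}\ \eps^{-n}\vol\big(O\cap\{|f|<\eps\}\big)
 \ \ge\ c\,\Leb\{v\in\R^{2n-2r} \mid |\kappa(v)|<1\}\ >\ 0 .
\]
The middle term is allowed to be infinite.
\end{itemize}
\end{Lemma}

\begin{proof}
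The equality $D^\omega=\ker df_x$ holds by the definition of $X_{f_i}$, and $D$
is isotropic because the brackets vanish at $x$. Take a submanifold $\Sigma$
through $x$ with $T_x\Sigma\oplus D=T_xN$. Since $df'_x$ is onto and kills $D$,
we can complete $p:=f'|_\Sigma$ to coordinates $(p,v)$ on $\Sigma$. To $(q,p,v)$
we assign the point reached from $(p,v)\in\Sigma$ by following $X_{f_i}$ for
time $q_i$, for $i=1,\dots,r$ in turn. This defines coordinates near $x$. By the
assumption on brackets, the derivative of $|f|^2$ along each $X_{f_i}$ is
bounded by a multiple of $|f|^2$. Gronwall's inequality now gives (i).

For (ii), fix a small coordinate box in $O$. By (i), the set $O\cap\{|f|<\eps\}$
contains all the points of the box with $|f(0,p,v)|<\eta$, where $\eta=\eps/C'$.
Substitute $p=\eta P$ and $v=\eta^{1/2}W$. The Jacobian is
$\eta^{r}\eta^{n-r}=\eta^n$, the rescaled box exhausts the $(P,W)$ space as
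$\eta\to0$, and
\[
 \eta\inv f(0,\eta P,\eta^{1/2}W)\longrightarrow(P,\kappa(W))
\]
pointwise. By Fatou's lemma, the lower limit in (ii) is at least a positive
multiple of $\Leb\{|P|<\frac12\}\cdot\Leb\{|\kappa|<\frac12\}$. Since $\kappa$
is quadratic, this is a positive multiple of $\Leb\{|\kappa|<1\}$.
\end{proof}

The first application is to quadratic maps.

\begin{Lemma}\label{quadratic}
Let $V$ be a symplectic vector space, and let $\kappa\colon V\to\R^l$ be a map
whose components are quadratic forms satisfying
$|\{\kappa_i,\kappa_j\}|\le C|\kappa|$. If $\vol\{|\kappa|<1\}$ is finite, then
$\kappa\inv(0)=\{0\}$.
\end{Lemma}

\begin{proof}
Let $\dim V=2m$. For an open set $O\subset V$ put
\[ A(O):=\liminf_{\eps\to0}\ \eps^{-m}\vol\big(O\cap\{|\kappa|<\eps\}\big). \]
The function $A$ is superadditive on disjoint sets. Because $\kappa$ is
quadratic, $A(sO)=A(O)$ for all $s>0$, and $A(V)=\vol\{|\kappa|<1\}$. Suppose
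that $\kappa(w)=0$ with $w\ne0$. Fix a norm on $V$ and let
$O=\{\frac12|w|<|v|<2|w|\}$. Lemma~\ref{lower}, applied to $\kappa$ at $w$,
gives $A(O)>0$. The sets $4^jO$, for $j\in\Z$, are disjoint. So $A(V)=\infty$,
a contradiction.
\end{proof}

\begin{Proposition}\label{zero set}
Under the hypotheses of Theorem~\ref{no group}, the following hold.
\begin{itemize}
\item[(i)] $S$ is an isotropic submanifold. For $x\in S$, the space $T_xS$ is
spanned by the $X_{\mu_i}(x)$, and $T_xS^\omega=\ker d\mu_x$.
\item[(ii)] If $x\in S$ and $u\in T_xS^\omega\smallsetminus T_xS$, then some
linear combination $g$ of the $\mu_i$ satisfies $dg_x=0$ and
$\Hess_xg(u,u)\ne0$.
\end{itemize}
\end{Proposition}

\begin{proof}
Fix $x\in S$. The brackets $\{\mu_i,\mu_j\}$ are homogeneous. So, by
Lemma~\ref{flow}(iii), we may apply Lemma~\ref{lower} to $f=\mu$. We use the
notation of that lemma. Comparing its lower bound with the upper bound of
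Lemma~\ref{flow}(iv), we get
\begin{equation}\label{finite}
 \Leb\{|\kappa|<1\}<\infty .
\end{equation}

Identify the $v$ space with the symplectic vector space $V:=D^\omega/D$. We
check that $\kappa$ satisfies the bracket hypothesis of Lemma~\ref{quadratic}.
Let $g$ be a homogeneous function with $dg_x=0$, and let
$b_g(u)=\frac12\Hess_xg(u,u)$ for $u\in T_xM$. The function $\{\mu_i,g\}$ is
homogeneous, hence bounded by a multiple of $|\mu|$ near $x$. So its
differential at $x$ vanishes on $\ker d\mu_x=D^\omega$. Therefore
\[
 \Hess_xg\,(X_{\mu_i}(x),u)=d\{\mu_i,g\}_x(u)=0
 \qquad\text{for all }u\in D^\omega .
\]
This has two consequences. First, $b_g|_{D^\omega}$ descends to a quadratic form
$\kappa_g$ on $V$. Second, the linear Hamiltonian vector field of $b_g$ maps
$D^\omega$ into $D^\omega$, and it induces the Hamiltonian vector field of
$\kappa_g$ on $V$. If $g'$ is another such function, then $\{g,g'\}$ is
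homogeneous and critical at $x$, and $b_{\{g,g'\}}=\{b_g,b_{g'}\}$. Hence
\[ \kappa_{\{g,g'\}}=\{\kappa_g,\kappa_{g'}\} . \]
Moreover, evaluating $|g|\le C|\mu|$ at $(0,0,tv)$, dividing by $t^2$, and
letting $t\to0$, we get $|\kappa_g|\le C|\kappa|$. The components of $\kappa$
are the $\kappa_{\mu_j}$ with $j>r$. So their brackets are bounded by a multiple
of $|\kappa|$, as required.

By \eqref{finite} and Lemma~\ref{quadratic}, $\kappa(v)\neq0$ for $v\ne0$.
Thus $\mu(0,p,v)=0$ implies $p=0$, and then $\kappa(v)=O(|v|^3)$, which for
small $v$ implies $v=0$. By Lemma~\ref{lower}(i), near $x$ we have
$S=\{p=v=0\}$. So $S$ is a submanifold with $T_xS=D$, which gives (i).
Part (ii) restates the fact that $\kappa$ vanishes only at the origin of $V$.
\end{proof}

\section{Linearizing the Liouville flow}
\label{sec:linearizing}

We keep the hypotheses of Theorem~\ref{no group}. Let $E=TS^\omega/TS$ and
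$Y=Y(E)$. From now on $(q,p,v)$ are the coordinates of
Section~\ref{sec:models}.

We use Weinstein's isotropic neighbourhood theorem \cite{We}: if $S$ is embedded
as a closed subset and an isotropic submanifold in two symplectic manifolds,
with isomorphic symplectic normal bundles, then the identity of $S$ extends to a
symplectomorphism between neighbourhoods. Accordingly we identify a tubular
neighbourhood $U$ of $S$ in $M$ with a neighbourhood of $S$ in $Y$, and we write
$\omega$ for both symplectic forms. This identification need not respect any
symmetries.

Since $Z$ is tangent to $S$, the form $\lambda$ vanishes on $TS^\omega$, and in
particular on $TS$. The form $\lambda_Y$ vanishes at the points of $S$. So on
$U$ we have
\[ \lambda=\lambda_Y+dh,\qquad Z=Z_Y-X_h, \]
where $h|_S=0$ and $dh|_{TS^\omega}=0$.

Let $g$ be any function on $U$ such that $g|_S=0$ and $dg|_{TS^\omega}=0$. Then
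$s\mapsto g(q,s^2p,sv)$ vanishes to second order at $s=0$. So
\[ g_s:=s^{-2}\,g\circ\delta_s \]
extends smoothly to the set $\{(s,y)\mid s\ge0,\ \delta_sy\in U\}$, which is a
neighbourhood of $\{0\}\times Y$ in $[0,\infty)\times Y$. The limit is
\begin{equation}\label{leading}
 g_0(q,p,v)=\partial_pg(q,0,0)\,p+\tfrac12\,\partial_v^2g(q,0,0)(v,v).
\end{equation}
It is homogeneous for $\lambda_Y$, and $X_{g_0}=X_g$ at the points of $S$. For
$s>0$ we have $\delta_s^*X_g=X_{g_s}$.

This construction applies to $h$ and, by Proposition~\ref{zero set}(i), to the
components of $\mu$. It defines $h_s$ and $\mu_s$ for $s\geq 0$, and in
particular $h_0$ and $\mu_0$.

\begin{Lemma}\label{leading lemma}
We have $\{h_0,\mu_0\}=0$ and $\mu_0\inv(0)=S$. Every compact subset of $S$ has
a neighbourhood in $U$ on which $|\mu_0|\le2|\mu|$.
\end{Lemma}

\begin{proof}
Pulling back $Z\mu=\mu$ by $\delta_s$ gives $(Z_Y-X_{h_s})\mu_s=\mu_s$. At $s=0$
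this says that $X_{h_0}\mu_0=0$.

Suppose that $\mu_0(q,p,v)=0$. If $v\ne0$, then Proposition~\ref{zero set}(ii)
and \eqref{leading} give a linear combination of the components of $\mu_0$ that
does not vanish at $(q,p,v)$. So $v=0$. Then
$p\,\partial_p\in\ker d\mu_q=T_qS^\omega$, and so $p=0$.

Let $S'\subset S$ be compact. By Lemma~\ref{model lemma}(ii), the set
$\Sigma=\pi\inv(S')\cap\{|\mu_0|=1\}$ is compact. So there is $s_0>0$ such that
$\mu_s$ is defined and $|\mu_s|\ge\frac12$ on $\Sigma$ for $s\le s_0$. That is,
$|\mu_0|\le2|\mu|$ on $\pi\inv(S')\cap\{|\mu_0|\le s_0^2\}$. The last claim
follows by taking $S'$ to be a compact neighbourhood in $S$ of the given set.
\end{proof}

Let $\theta_t$ be the flow of $-X_{h_0}$. On $S$ it agrees with $\phi_t$. So by
Lemma~\ref{model lemma}(i) it is complete, and it lifts a flow $\bar\theta_t$ of
automorphisms of $E$. The next lemma controls it for large times.

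\begin{Lemma}\label{compact}
On each connected component of $Y$, the flow $\theta_t$ is a one-parameter
subgroup of a compact Lie group that acts smoothly on that component.
\end{Lemma}

\begin{proof}
We may assume that $S$ is connected. We construct a Riemannian metric on the
total space $E$ that is invariant under $\bar\theta_t$.

The Hamiltonian vector fields of the components of $\mu_0$ project to vector
fields $\bar X_1,\dots,\bar X_k$ on $E$. These are invariant under
$\bar\theta_t$, because $\{h_0,\mu_0\}=0$. By Proposition~\ref{zero set}(i), for
each $q\in S$ the map
\[ a_q\colon\R^k\to T_qS,\qquad c\mapsto\textstyle\sum c_i\bar X_i(q), \]
is onto. Its kernel $N_q$ depends smoothly on $q$ and is constant along the
orbits of $\bar\theta_t$. For $e\in E_q$, the map
$c\mapsto\sum c_i\bar X_i(e)$ takes $N_q^\perp$ isomorphically to a complement
of $T_eE_q$ in $T_eE$. We declare this map to be an isometry, and its image to
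be orthogonal to $T_eE_q$.

It remains to find invariant inner products on the fibres. Let $P_q$ be the
orthogonal projection of $\R^k$ onto $N_q$. In coordinates,
$\mu_0(q,p,v)=a_q^*p+b_q(v)$ with $b_q$ quadratic, and the image of $a_q^*$ is
$N_q^\perp$. Therefore $|P_q\mu_0(q,p,v)|^2$ does not depend on $p$. It defines
a smooth invariant function $Q$ on $E$ that is a quartic form on each fibre. If
$Q(q,v)=0$, then we can choose $p$ with $\mu_0(q,p,v)=0$, and so $v=0$. Thus $Q$
is positive off the zero section. The formula
\[ \langle\ell,\ell'\rangle=\int_{E_q}\ell\,\ell'\,e^{-Q}\,d\!\vol \]
now defines a smooth invariant inner product on $E^*$, and hence on $E$. This
completes the construction of the metric.

The isometries of a connected Riemannian manifold form a Lie group that acts
smoothly and properly \cite[Chapters~I.4 and~VI.3]{KN}. By Lemma~\ref{flow}(ii),
the orbits of $\bar\theta_t$ in $S$ have compact closure. So the closure of
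$\{\bar\theta_t\}$ in the isometry group of $E$ is compact. Its elements are
limits of automorphisms of $E$, and so they are automorphisms. Hence this
closure acts smoothly on $Y$.
\end{proof}

In particular, the $\theta_t$ orbit of a compact set has compact closure, and on
a compact set the derivatives of $\theta_t$ of each order are bounded uniformly
in $t$. Also, given finitely many components of $Y$, there is a sequence
$t_j\to\infty$ such that $\theta_{t_j}$ converges to the identity on them, by
recurrence in a compact group.

The Liouville vector field of $\lambda_0:=\lambda_Y+dh_0$ is
$Z_0=Z_Y-X_{h_0}$. Its flow is
\[ \psi_t=\delta_{e^{t/2}}\circ\theta_t=\theta_t\circ\delta_{e^{t/2}}, \]
and $\mu_0\circ\psi_t=e^t\mu_0$.

\begin{Proposition}\label{conjugacy}
The limit $\Psi=\lim_{t\to\infty}\psi_t\circ\phi_{-t}$ exists, together with all
derivatives, locally uniformly on $M$. It is a diffeomorphism from $M$ onto
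$\mu_0\inv(\calT)$. It is the identity on $S$, and it satisfies
$\Psi^*\lambda_0=\lambda$ and $\mu_0\circ\Psi=\mu$.
\end{Proposition}

\begin{proof}
Let $K\subset M$ be the compact closure of an open set. Throughout, $x\in K$,
$t$ is large, and $s=e^{-t/2}$. By Lemmas~\ref{flow}(ii)
and~\ref{leading lemma}, $\phi_{-t}(K)$ lies in a fixed compact subset of $U$ on
which $|\mu_0|\le2|\mu|$. So we can define
\[
 y_t:=\delta_s\inv(\phi_{-t}x),\qquad
 \Psi_t(x):=\psi_t(\phi_{-t}x)=\theta_t(y_t).
\]
The points $\pi(y_t)=\pi(\phi_{-t}x)$ stay in a compact set, and
\[ |\mu_0(y_t)|=e^t|\mu_0(\phi_{-t}x)|\le2e^t|\mu(\phi_{-t}x)|=2|\mu(x)| . \]
By Lemmas~\ref{model lemma}(ii) and~\ref{compact}, the points $y_t$ and
$\Psi_t(x)$ stay in a compact set $L\subset Y$ that does not depend on $x$ or
$t$.

Since $Z_0-Z=X_{h-h_0}$, we have $\partial_t\Psi_t=W_t\circ\Psi_t$, where
\[
 W_t=(\psi_t)_*X_{h-h_0}=(\theta_t)_*\,\delta_s^*X_{h-h_0}
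    =(\theta_t)_*X_{h_s-h_0}.
\]
The function $h_s$ is smooth in $(s,y)$ up to $s=0$, so $h_s-h_0$ and each of
its derivatives in $y$ are $O(s)$ on compact sets. By Lemma~\ref{compact}, $W_t$
and each of its derivatives are $O(e^{-t/2})$ on a neighbourhood of $L$. So
$\Psi_t$ converges uniformly on $K$. Near any given point we may therefore use a
single chart of $Y$ for all large $t$. There, for $m\geq1$,
\[ \partial_tD^m\Psi_t=(DW_t\circ\Psi_t)\,D^m\Psi_t+R_{m,t}, \]
where $R_{m,t}$ is linear in the derivatives of $W_t$ and polynomial in the
derivatives of $\Psi_t$ of order less than $m$. As $e^{-t/2}$ is integrable,
Gronwall's inequality and induction on $m$ show that $D^m\Psi_t$ is bounded.
Then $\partial_tD^m\Psi_t=O(e^{-t/2})$, so $D^m\Psi_t$ converges. This proves
that $\Psi$ exists and is smooth.

Each $\Psi_t$ is symplectic, because $\phi_{-t}$ and $\psi_t$ scale $\omega$ by
$e^{-t}$ and $e^t$. So $\Psi$ is symplectic, and it is a local diffeomorphism.
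It is the identity on $S$, since $\psi_t=\phi_t$ there. From
$\Psi_t\circ\phi_{-r}=\psi_{-r}\circ\Psi_{t+r}$ we get
\begin{equation}\label{intertwine}
 \Psi\circ\phi_{-r}=\psi_{-r}\circ\Psi\qquad\text{for all }r\ge0 .
\end{equation}
So $\Psi$ takes $Z$ to $Z_0$, and $\Psi^*\lambda_0=\lambda$. Next,
$\mu(x)=\mu_s(y_t)$ and $\mu_0(\Psi_tx)=\mu_0(y_t)$, while $\mu_s\to\mu_0$
uniformly on $L$. So $\mu_0\circ\Psi=\mu$.

A local diffeomorphism that is injective on a compact set is injective on a
neighbourhood of that set. Any two points of $M$ flow backward into every
neighbourhood of some compact subset of $S$. So \eqref{intertwine} implies that
$\Psi$ is injective.

Finally, let $y\in\mu_0\inv(\calT)$. The set $\Psi(M)$ is open and contains $S$,
and $\psi_{-t}(y)=\delta_s(\theta_{-t}y)$ with $\theta_{-t}y$ in a compact set.
So for some large $t$ we have $\psi_{-t}(y)=\Psi(x')$ with $x'\in M$. Then
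$e^t\mu(x')=\mu_0(y)\in\calT$. By Lemma~\ref{flow}(i), $\phi_t(x')$ is defined,
and by \eqref{intertwine} its image under $\Psi$ is $y$.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{no group}]
Part (i) follows from Lemma~\ref{flow}(ii) and Proposition~\ref{zero set}. Part
(ii) follows from Lemma~\ref{leading lemma} and Proposition~\ref{conjugacy}.

For (iii), use $\Psi$ to identify $M$ with $\mu_0\inv(\calT)\subset Y$, so that
$\lambda=\lambda_0$. This set is invariant under $\theta_t$ for all $t$ and
under $\delta_s$ for $s\le1$. The map $F$ commutes with $\psi_{-t}$ for $t\ge0$.
It preserves $S$, by the description of $S$ in Lemma~\ref{flow}(ii). Being
symplectic, it also preserves $TS^\omega$.

Near a point of $S$, write $F=(q',p',v')$ in coordinates. Then $p'$ and $v'$
vanish on $S$, and $dp'$ vanishes on $TS^\omega$. So
\[
 F_s:=\delta_s\inv\circ F\circ\delta_s
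 =\big(q'\circ\delta_s,\ s^{-2}p'\circ\delta_s,\ s\inv v'\circ\delta_s\big)
\]
extends smoothly to $s=0$. The limit $F_0$ is defined on all of $Y$. It commutes
with the dilations, because $F_{rs}=\delta_r\inv F_s\delta_r$. On the other
hand, for $s=e^{-t/2}\le1$, the fact that $F$ commutes with
$\psi_{-t}=\delta_s\theta_{-t}$ means that
\[ F_s=\theta_{-t}\circ F\circ\theta_t\qquad\text{on }M . \]
Given $y\in M$, choose $t_j\to\infty$ such that $\theta_{t_j}$ converges to the
identity on the components of $Y$ that contain $y$ and $F(y)$. Passing to the
limit, we get $F_0(y)=F(y)$.

So $F_0$ extends $F$, and likewise $(F\inv)_0$ extends $F\inv$. Every point of
$Y$ is a dilate of a point of $M$. Hence these two extensions are mutually
inverse symplectomorphisms of $Y$. They preserve $Z_Y$, and therefore
$\lambda_Y$. Lemma~\ref{model lemma}(iii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{characterization}]
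Assume (a), and take $\lambda=\lambda_Y$. By Lemmas~\ref{centred}
and~\ref{model lemma}(ii), $\mu_Y$ is proper on $\pi\inv(S')$ for every compact
$S'\subset G/H$. Since $\widehat K\subset\pi\inv(\pi(K))$, we obtain (b). We
also see that $\mu\colon M\to\calT$ is proper if $G/H$ is compact. The converse
holds because $\mu\inv(0)=G/H$.

Assume (b). Apply Theorem~\ref{no group}, and identify $M$ with
$\mu_0\inv(\calT)\subset Y(E)$. By part (iii), each element of $G$ acts as the
lift of an automorphism of $E$. This automorphism is the map that the
differential of the element induces on $TS^\omega/TS=E$. So $G$ acts smoothly on
$E$, and its action on $M$ is the restriction of the lifted action on $Y(E)$.

By part (i), $T_xS=\{\xi_M(x)\mid\xi\in\g\}$ for all $x\in S$. So the $G$ orbits
in $S$ are open. Their preimages under $\pi$ partition $M$ into invariant open
sets. As $M/G$ is connected, $S$ is a single orbit. Choose $x\in S$, let $H$ be
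its stabilizer, and let $V=E_x$. Then $S\cong G/H$ and $E\cong G\times_HV$. By
Lemma~\ref{centred}, $Y(E)$ is the centred model of $(H,V)$.

On $M$, the maps $\mu_0$ and $\mu_Y$ are momentum maps for the same action. Both
vanish on $S$, which meets every component of $M$. So they agree on $M$, and by
homogeneity they agree on $Y(E)$. In particular $\mu_Y\inv(0)=S$, and $\mu_V$ is
proper by Lemma~\ref{centred}. This gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda$ be an invariant primitive of $\omega$, and let $\mu'$ be the
momentum map $\xi\mapsto\lambda(\xi_M)$. The difference $\mu'-\mu$ is locally
constant, so $\mu'$ is proper on each component of $M$. A compact set meets only
finitely many components, so $\mu'$ is proper along trajectories. Apply
Theorem~\ref{characterization} to $(M,\omega,\mu')$, with $\calT=\g^*$. Each
component of $G/H\cong{\mu'}\inv(0)$ is the zero set of $\mu'$ in a component of
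$M$, and so it is compact.
\end{proof}

\section{Properties of the models}
\label{sec:properties}

We first prove the corollaries of Section~\ref{sec:result}. As in
\cite[Section~7]{KZ}, they are read off from the model.

\begin{proof}[Proof of Corollary~\ref{cor:contractible}]
Let $Y$ be the model given by Theorem~\ref{main}. If $Y$ has a fixed point, then
so does $G/H$. In that case $H=G$ and $Y=V$, and the fixed points lie in
$\mu_V\inv(0)=\{0\}$. Since $\delta_s$ multiplies the symplectic form by $s^2$,
dilating a Darboux ball produces arbitrarily large symplectic balls. The
dilations also deformation retract $Y$ to $G/H$. So if $M$ is contractible, then
$G/H$ is a contractible closed manifold, hence a point, and $Y=V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:R}]
The level sets of $f$ are compact, so its Hamiltonian flow is complete. Apply
Theorem~\ref{main} with $G=\R$. Since $\R/H$ is compact, either $H=\R$ or $H$ is
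infinite cyclic. In the first case $Y=V$, and $\mu_V$ is a definite quadratic
form, which can be diagonalized in symplectic coordinates. In the second case
$\h=0$. Properness of $\mu_V$ then forces $V=0$, and $Y=T^*(\R/H)$.
\end{proof}

\begin{Example}
Let $(W,\lambda)$ be a connected Liouville domain of positive dimension. Suppose
that the Reeb vector field of $\partial W$ extends to a smooth vector field $X$
on $W$ that preserves $\lambda$. Then $W$ is symplectomorphic to an ellipsoid.
Indeed, $f=\lambda(X)$ is homogeneous and equals $1$ on $\partial W$. It extends
to a proper non-negative homogeneous function on the completion of $W$, with
$W=\{f\le1\}$, and Corollary~\ref{cor:R} applies.
\end{Example}

For compact connected $G$, the following uniqueness statement is due to Ziltener
\cite{Zi}.

\begin{Proposition}\label{unique}
Let $Y$ and $Y'$ be the centred models of $(H,V)$ and $(H',V')$, with $\mu_V$
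and $\mu_{V'}$ proper. Then $Y$ and $Y'$ are equivariantly symplectomorphic if
and only if there are $a\in G$ and a linear symplectic isomorphism
$T\colon V\to V'$ such that $aHa\inv=H'$ and $T(bv)=(aba\inv)Tv$ for all
$b\in H$ and $v\in V$.
\end{Proposition}

\begin{proof}
The condition says that $G\times_HV$ and $G\times_{H'}V'$ are isomorphic as
equivariant symplectic vector bundles. By Lemma~\ref{centred} it is sufficient.

Conversely, let $F\colon Y\to Y'$ be an equivariant symplectomorphism. The
closed invariant one-form $F^*\lambda_{Y'}-\lambda_Y$ pulls back to a closed
invariant one-form $\alpha$ on $S=G/H$. The function
$\mu_{Y'}^\xi\circ F-\mu_Y^\xi$ is locally constant and restricts to
$\alpha(\xi_S)$ on $S$. So it equals $\alpha(\xi_S)\circ\pi$. The translation
$\sigma(q,p,v)=(q,p-\alpha_q,v)$ is a globally defined equivariant
symplectomorphism of $Y$, and
$\mu_Y^\xi\circ\sigma=\mu_Y^\xi-\alpha(\xi_S)\circ\pi$. Hence $F\circ\sigma$
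intertwines the momentum maps. It therefore takes the zero level set $G/H$ to
the zero level set $G/H'$, and it induces an equivariant isomorphism of their
symplectic normal bundles.
\end{proof}

\section{Exotic actions without an invariant primitive}
\label{sec:exotic}

The examples in \cite[Section~8]{KZ} show that Theorem~\ref{main} fails without
properness. We now show that, among connected groups, the compact ones are the
only ones for which exactness of $\omega$ can replace the invariant primitive.

\begin{Proposition}\label{sharp}
Let $G$ be a connected non-compact Lie group. There is a connected Hamiltonian
$G$ manifold, with exact symplectic form and proper momentum map, that is not
equivariantly symplectomorphic to any centred model.
\end{Proposition}

\begin{proof}
A Hamiltonian action of a quotient of $G$ with a proper momentum map gives such
an action of $G$. Every centred model contains an isotropic orbit. So it is
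enough to find a transitive example of positive dimension. We do so in all cases
but one. Let $R$ be the radical of $G$.

Suppose that $G/R$ is not compact. Then $G$ has a non-compact simple quotient
with trivial centre. Take the adjoint orbit of a non-zero hyperbolic element of
its Lie algebra, viewed as a coadjoint orbit through the Killing form. This
orbit is closed, so its momentum map is proper. By \cite{ABB} it is
symplectomorphic to a cotangent bundle, so its symplectic form is exact.

Suppose that $G/R$ is compact. Let $R_0=R$, and let $R_{i+1}$ be the closure of
$[R_i,R_i]$. These are closed connected normal subgroups of $G$, and they are
trivial for large $i$. Take the largest $i$ for which $G/R_i$ is compact. The
connected abelian group $R_i/R_{i+1}$ is then non-compact. Dividing $G/R_{i+1}$
by the maximal torus of $R_i/R_{i+1}$, we obtain an extension of a compact
connected group $K$ by $\R^m$, with $m\ge1$. Such an extension splits \cite{Iw},
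so $G$ has a quotient $K\ltimes\R^m$.

If $K$ acts non-trivially on $\R^m$, let $Q\subset(\R^m)^*$ be a $K$ orbit of
positive dimension. Let $K$ act on $T^*Q$ by cotangent lifts, with momentum map
$\mu_K$. Let $u\in\R^m$ act by subtracting the differential of the function
$q\mapsto\langle q,u\rangle$ on $Q$. This defines a transitive Hamiltonian
action of $K\ltimes\R^m$, with the proper momentum map
$(q,p)\mapsto(\mu_K(q,p),q)$.

If $K$ acts trivially on $\R^m$, then $G$ has $\R$ as a quotient. Let $\R$ act
on $\C$ by the Hamiltonian flow of $|z|^4$. This action is non-trivial, but it
has a fixed point at which the isotropy representation is trivial. A centred
model with a fixed point is a linear representation, so it cannot behave in this
way.
\end{proof}

\end{document}
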